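# Percolation on simple polytopes and the threshold for a giant component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Retain each edge of a simple $d$-polytope with $n$ vertices independently with probability $c/d$. For the simplex, the cube and the permutahedron, the resulting graph undergoes the Erdős–Rényi phase transition at $c=1$. Collares, Doolittle and Erde asked how universal this behavior is among simple polytopes. We prove that it occurs whenever $d\log n\le h^{\delta d/h}$, where $h$ is the Helly number of the facets and $\delta=\delta(c)>0$. This condition is best possible up to the value of $\delta$. It covers all graph associahedra, generalized associahedra and Weyl permutahedra. For flag polytopes we obtain a unique giant component of the Erdős–Rényi size as long as $\log n\le(2-\varepsilon)^d$, and the constant $2$ is optimal. We assume no symmetry and no global expansion. The proofs rest on a new edge-isoperimetric inequality for simple polytopes, which is sharp in the flag case.

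## 1. Introduction

This paper studies bond percolation on the graphs of high-dimensional polytopes, a problem lying between random graph theory and polyhedral combinatorics.

Given a graph $G$, let $G_p$ be the random subgraph that retains each edge independently with probability $p$. Suppose that $G$ is $d$-regular on $n$ vertices and that $p=c/d$. When $G$ is complete, Erdős and Rényi [13] showed that the largest component has order $\Theta(\log n)$ for $c<1$. For $c>1$ it has order $(\gamma(c)+o(1))n$ and the second largest has order $\Theta(\log n)$, where $\gamma(c)$ is the positive solution of
$$\gamma=1-e^{-c\gamma}.$$
This behavior is known as the *Erdős–Rényi component phenomenon*. It was established for the hypercube by Ajtai, Komlós and Szemerédi [1] and Bollobás, Kohayakawa and Łuczak [5], and for products of many bounded regular graphs by Diskin, Erde, Kang and Krivelevich [9].

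A $d$-polytope is *simple* if its graph is $d$-regular. The complete graph and the hypercube are both graphs of simple polytopes. Collares, Doolittle and Erde [8] proved the phenomenon for a third family, the permutahedra. They asked how the phase transition develops for other polytopes, and in particular whether the same behavior is universal for "compatible" sequences of simple polytopes.

The closest general results require global expansion. Diskin and Krivelevich [11] assume that every set $S$ of at most $n/2$ vertices has at least $b|S|$ boundary edges, with $b>0$ constant, and that small sets expand almost perfectly. Diskin, Kang, Krivelevich and Markbreit [10] obtain the giant component with $b\to0$, provided the almost perfect expansion extends to sets much larger than $d/b$. For polytopes, bounds on $b$ have been proved one family at a time (see [8, 12]). No bound is available in general: for the product of a cube and an $N$-gon, $b=O(1/N)$.

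Some hypothesis is needed, even when each polytope in the sequence is a facet of the next. The graph of the prism over a simplex consists of two copies of $K_d$ joined by a matching. With probability tending to $e^{-c}$ no matching edge is retained, and the largest component then has only half the predicted order. The following parameter detects such bottlenecks.

**Definition 1.1.** The *Helly number* $h$ of a simple polytope is the largest size of an inclusion-minimal family of facets with empty intersection. The polytope is *flag* if $h=2$.

For a simple $d$-polytope we have $2\le h\le d+1$. In the statements below, $G$ is the graph of a simple $d$-polytope with $n$ vertices and Helly number $h$, and *a.a.s.* means with probability tending to $1$ as $d\to\infty$. Our main results show that the phenomenon holds under the single condition
$$d\log n\le h^{\delta d/h}. \tag{1.1}$$

**Theorem 1.2 (Subcritical behavior).** *Fix $c\in(0,1)$, and suppose that (1.1) holds with $\delta=1/16$. Then a.a.s. the largest component of $G_{c/d}$ has order $\Theta(\log n)$.*

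**Theorem 1.3 (Supercritical behavior).** *For every $c>1$ there is $\delta>0$ such that, if (1.1) holds, then a.a.s. the largest component of $G_{c/d}$ has order $(\gamma(c)+o(1))n$ and the second largest has order $\Theta(\log n)$.*

A simple polytope with $f$ facets has at most $f^d$ vertices. Hence both theorems apply to flag polytopes with $\exp(e^{o(d)})$ facets, and to polytopes with $h=o(d)$ and $\exp(d^{O(1)})$ facets. The first class contains all graph associahedra [19], including the associahedron, cyclohedron and stellohedron. It also contains all generalized associahedra [6], the permutahedra of all Weyl groups, and arbitrary products of these. No relation between the polytopes of different dimensions is required.

For flag polytopes the giant component persists in a wider range.

**Theorem 1.4 (Flag polytopes).** *Fix $c>1$ and $\alpha\in(0,1)$. If $h=2$ and $\log n\le2^{(1-\alpha)d}$, then a.a.s. $G_{c/d}$ has a component of order $(\gamma(c)+o(1))n$, and every other component has order $o(n)$.*

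Both ranges are essentially best possible.

**Proposition 1.5.** *For $d\ge6$ and $2\le h\le d-1$ there is a simple $d$-polytope with Helly number $h$ that satisfies (1.1) with $\delta=12$, and for which a.a.s. every component of $G_{1/2}$ has order $o(n)$. When $h=2$ it can be chosen with $\log n\le2^d$.*

The geometric input is that a polytope with small Helly number has no small cut with two large sides, however poor its global expansion may be. Write $\partial S$ for the set of edges with exactly one end in $S$.

**Theorem 1.6 (Isoperimetry).** *Let $d\ge2$, and let $S$ be a set of vertices with $1\le|S|\le n/2$.*

1. *We have $|\partial S|\ge\min\{|S|,\ \frac12h^{d/(12h)}\}$.*
2. *If $h=2$, then $|\partial S|\ge s(d-\log_2s)$, where $s=\min\{|S|,2^{d-2}\}$.*

Part 2 extends the usual logarithmic form of Harper's inequality [15] from the cube to all flag simple polytopes. Equality holds for proper faces of the cube, and for a bisection of the product of a $(d-2)$-cube and any even polygon.

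The same tools give the connectivity threshold, which was the second main result of [8] for permutahedra. Here no bound on $n$ is needed.

**Theorem 1.7 (Connectivity).** *If $h=o(d)$ and $n(1-p)^d\to\mu\in(0,\infty)$, then $G_p$ is connected with probability tending to $e^{-\mu}$.*

### Organization of the paper

Section 2 fixes notation. Section 3 contains the geometry and proves Theorem 1.6 and Proposition 1.5. Section 4 collects probabilistic tools and outlines the main argument. Theorem 1.2 is proved in Section 5, Theorems 1.3 and 1.4 in Section 6, and Theorem 1.7 in Section 7. Section 8 discusses further questions.

## 2. Graph-theoretic notation

Logarithms are natural unless a base is shown. Throughout, $G=(V,E)$ is a connected $d$-regular graph on $n$ vertices. In the probabilistic arguments $d$ is taken sufficiently large.

For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$, so that $|\partial S|=d|S|-2e(S)$. Let $N(S)$ be the set of vertices with a neighbor in $S$, and let $B_r(S)$ be the set of vertices at distance at most $r$ from $S$. These notions, and connectedness of vertex sets, always refer to the host graph $G$.

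We call $G$ *$(\varepsilon,M)$-sparse* if $e(S)\le\varepsilon d|S|$ whenever $|S|\le M$.

A set is *$j$-linked* if it is connected in the graph that joins vertices at distance at most $j$. That graph has maximum degree at most $d^{j+1}$. The standard bound on subtrees [4, Lemma 2] therefore gives
$$\#\{j\text{-linked sets of size }t\}\le n\,(ed^{j+1})^t. \tag{2.1}$$

An edge *crosses* a partition of $V$ if its ends lie in different parts. If all parts are connected, then any two given parts can be separated by grouping the parts into two connected sets. To see this, contract the parts, take a spanning tree, and delete an edge on the path between the two given parts.

## 3. Simple polytopes and their edge cuts

### 3.1. Background

Give each facet of the polytope a *label*. Let $\Delta$ be the simplicial complex whose faces are the sets of labels of facets with a common point. From now on "face" refers to a simplicial complex. Minimal non-faces of $\Delta$ have at most $h$ labels.

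The vertices of $G$ are the faces of size $d$, and its edges are the faces of size $d-1$. Each face of size $d-1$ lies in exactly two faces of size $d$. Thus the edge boundary $\partial S$ is also the simplicial boundary of $S$ modulo $2$. In particular it is a *cycle*: every set of $d-2$ labels lies in an even number of its members. We put
$$\beta=h/\log h.$$

Complexes without large minimal non-faces are known to have many faces; see Athanasiadis [3] and Goff, Klee and Novik [14]. Theorem 1.6 is a counterpart of such bounds for cuts.

### 3.2. Small sets

**Definition 3.1.** An *exchange graph* in a simplicial complex is a graph whose vertices are faces of a common size, such that:

- adjacent faces differ by exchanging one label, and their union is not a face;
- for each vertex $\sigma$ and each $a\in\sigma$, at most one neighbor of $\sigma$ avoids $a$.

The graph $G$ is an exchange graph in $\Delta$.

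**Lemma 3.2.** *Consider an exchange graph in a complex whose minimal non-faces have at most $h$ labels.*

1. *If $a\notin\sigma$, then at most $h-1$ neighbors of $\sigma$ contain $a$.*
2. *Every nonempty vertex set $S$ spans at most $\beta|S|\log|S|$ edges. If $h=2$, it spans at most $\frac12|S|\log_2|S|$ edges.*

*Proof.* If some neighbor of $\sigma$ contains $a$, then $\sigma\cup\{a\}$ contains a minimal non-face $F$, and $a\in F$. Each such neighbor is a face of the form $(\sigma\cup\{a\})\setminus\{b\}$, so $b\in F\setminus\{a\}$. This proves part 1.

Part 2 is trivial for $|S|=1$. Otherwise choose a label $a$ that lies in a proportion $x\in(0,1)$ of the members of $S$, and split $S$ accordingly. The number of edges between the two pieces is at most
$$|S|\min\{x,(h-1)(1-x)\}.$$
Let $H(x)=-x\log x-(1-x)\log(1-x)$ and $\beta_0=(1-1/h)/H(1/h)$. The minimum above is piecewise linear, and it agrees with the concave function $\beta_0H(x)$ at $0$, $1-1/h$ and $1$. It is therefore at most $\beta_0H(x)$.

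Applying induction to the two pieces shows that $S$ spans at most $\beta_0|S|\log|S|$ edges. Finally, $\beta_0\le\beta$, and $\beta_0=1/(2\log2)$ when $h=2$. ∎

Taking $S=V$ gives
$$n\ge e^{d/(2\beta)},\qquad\text{and}\qquad n\ge2^d\ \text{ if }h=2. \tag{3.1}$$

**Lemma 3.3.** *If $r\ge1$ and $rh\le d/2$, then every ball of radius $r$ in $G$ has at least $(d/2r)^r$ vertices.*

*Proof.* Fix a vertex $\sigma$. Let $L_i$ be the set of vertices $\tau$ within distance $i$ of $\sigma$ that satisfy $|\tau\setminus\sigma|=i$.

A vertex $\tau\in L_i$ has $d-i$ neighbors obtained by dropping a label of $\tau\cap\sigma$. By Lemma 3.2, at most $i(h-1)$ of them acquire a label of $\sigma\setminus\tau$, and the rest lie in $L_{i+1}$. Conversely, a vertex of $L_{i+1}$ has at most $i+1$ neighbors in $L_i$. Hence $|L_{i+1}|\ge|L_i|(d-ih)/(i+1)\ge|L_i|\,d/(2r)$ for $i<r$. ∎

### 3.3. Large cuts: proof of Theorem 1.6

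For part 1 we build a second exchange graph, whose vertices are the edges of the cut.

**Lemma 3.4.** *Let $Z=\partial S$ be nonempty, and suppose that every vertex of $G$ meets at most $d/2$ edges of $Z$. Then $|Z|\ge\frac12e^{d/(12\beta)}=\frac12h^{d/(12h)}$.*

*Proof.* Put $m=|Z|$, and let $z(v)$ be the number of edges of $Z$ at $v$. For each set of $d-2$ labels, pair up the members of $Z$ that contain it. Every $\sigma\in Z$ then has $d-1$ distinct partners, one for each label of $\sigma$.

Call a pair *straight* if its union is not a face. The straight pairs form an exchange graph on $Z$. By Lemma 3.2 there are at most $\beta m\log m$ of them.

If a pair is not straight, its union is a vertex of $G$ at which the two edges meet. So the number of non-straight partners of an edge $uv\in Z$ is at most
$$z(u)+z(v)-2\le d/2-2+\min\{z(u),z(v)\}.$$

We bound the sum of these minima as in Chiba and Nishizeki [7]. The subgraph of $G$ formed by $Z$ has at most $2m$ vertices. By Lemma 3.2, each of its nonempty subgraphs has a vertex of degree at most $2\beta\log(2m)$. Deleting such vertices in turn orients $Z$ with all out-degrees at most $2\beta\log(2m)$. Charging each edge to its tail gives
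$$\sum_{uv\in Z}\min\{z(u),z(v)\}\le2\beta\log(2m)\sum_uz(u)=4\beta m\log(2m).$$

Counting all partners, we obtain
$$(d-1)m\le2\beta m\log m+(d/2-2)m+4\beta m\log(2m).$$
Thus $d/2\le6\beta\log(2m)$. ∎

*Proof of Theorem 1.6, part 1.* Suppose that $|\partial S|<\frac12h^{d/(12h)}$. While the cut is nonempty, Lemma 3.4 provides a vertex that meets more than $d/2$ of its edges. Moving this vertex to the other side makes the cut strictly smaller.

After at most $|\partial S|$ moves the cut is empty, so $S$ has become $\emptyset$ or $V$. Since $|S|\le n/2$, this takes at least $|S|$ moves. ∎

For part 2, let $\mathcal K_d$ be the class of finite flag complexes in which every face has size at most $d$, and every face of size $d-1$ lies in at most two faces of size $d$. Deleting a label preserves $\mathcal K_d$, and the link of a label belongs to $\mathcal K_{d-1}$.

In such a complex, the faces of size $d$ form an exchange graph, two being adjacent when they share $d-1$ labels. So Lemma 3.2 gives, for every nonempty family $S$ of them,
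$$|\partial S|\ge|S|(d-\log_2|S|), \tag{3.2}$$
where $\partial$ is the boundary modulo $2$.

**Lemma 3.5 (Filling lemma).** *Let $Z$ be a cycle of faces of size $d-1$ in a member of $\mathcal K_d$. If $|Z|<2^{d-1}$, then $Z=\partial S$ for some family $S$ with $|S|\le|Z|/2$.*

*Proof.* We use induction on $d$, and then on the number of labels. We may assume that $Z\ne\emptyset$, so $d\ge2$.

If every two labels form a face, the complex is a simplex on at most $d$ labels. Then it has exactly $d$ labels and $Z$ is its boundary, so we may take $|S|=1$.

Otherwise some two labels lie in no common face. One of them, say $a$, lies in at most half of the members of $Z$. Let
$$Z_a=\{\sigma\setminus\{a\}:a\in\sigma\in Z\}.$$
This is a cycle in the link of $a$, and $|Z_a|<2^{d-2}$. By induction, $Z_a=\partial S_a$ in the link, with $|S_a|\le|Z_a|/2$.

Write $a*$ for the operation of adding $a$ to every member of a family. The cycle
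$$Z'=Z+\partial(a*S_a)=(Z\setminus a*Z_a)+S_a$$
avoids $a$, and $|Z'|\le|Z|$. By induction, $Z'=\partial S'$ with $|S'|\le|Z|/2$. Therefore $S=S'+a*S_a$ has boundary $Z$, and $|S|\le\frac34|Z|<2^{d-1}$.

The concave function $x(d-\log_2x)$ equals $2^{d-1}$ at both $x=2^{d-2}$ and $x=2^{d-1}$. Since $|Z|<2^{d-1}$, inequality (3.2) forces $|S|<2^{d-2}$. A second use of (3.2) now gives $|Z|\ge2|S|$. ∎

*Proof of Theorem 1.6, part 2.* For $|S|\le2^{d-2}$ this is (3.2). Suppose that $|S|>2^{d-2}$ and $|\partial S|<2^{d-1}$. Lemma 3.5 gives a set $S'$ with $\partial S'=\partial S$ and $|S'|<2^{d-2}$. As $G$ is connected, $S'$ is $S$ or its complement, a contradiction. ∎

### 3.4. Long polytopes: proof of Proposition 1.5

Let $Q$ be a product of $\lceil(d-2)/(h-1)\rceil$ simplices of total dimension $d-2$, the largest having dimension $h-1$. Its number of vertices $n_0$ satisfies $d-1\le n_0\le h^{4d/h}$. Take the product of $Q$ with an $N$-gon, where $N=\lceil e^{3n_0}\rceil$.

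The Helly number of a product is the maximum over its factors, which here is $h$. Also $\log n\le4n_0$, so $d\log n\le n_0^3\le h^{12d/h}$. When $h=2$ we have $n_0=2^{d-2}$, and hence $\log n\le2^d$.

Over each side of the polygon lies a layer of $n_0$ edges. These layers are entirely absent from $G_{1/2}$ independently, each with probability $2^{-n_0}$. The probability that some run of $\lceil e^{2n_0}\rceil$ consecutive layers contains no absent layer is at most $N\exp(-e^{n_0})=o(1)$. So a.a.s. every component has $O(n_0e^{2n_0})=o(n)$ vertices. ∎

## 4. Probabilistic tools and proof strategy

### 4.1. Concentration

Let $Y$ be a function of $G_q$ that changes by at most $L$ when one edge is changed. The Efron–Stein inequality gives
$$\operatorname{Var}Y\le qndL^2/2. \tag{4.1}$$
Suppose also that the event $Y\ge y$, whenever it holds, is certified by the states of at most $f$ edges. Then Talagrand's inequality [2, Theorem 7.7.1] gives, for $u>0$,
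$$\mathbb P(Y\le y-u)\,\mathbb P(Y\ge y)\le\exp\big(-u^2/(4L^2f)\big). \tag{4.2}$$

### 4.2. Exploration and branching processes

For nonempty $T\subseteq V$, let $C(T)$ be the union of the components of $G_q$ that meet $T$. We reveal it by starting from $T$ and repeatedly querying an unqueried edge that leaves the current set. If the edge is present, we add its other end. As in [18], the answers may be taken from a fixed sequence of independent Bernoulli variables.

For $c>1$ put
$$\varepsilon(c)=\frac{c-1}{8c}.$$

**Lemma 4.1.** *Fix $c>1$, let $\varepsilon=\varepsilon(c)$, and suppose that $qd\to c$.*

1. *There is $\kappa_0=\kappa_0(c)>0$ such that, for all nonempty $T$ and all $x$,*
$$\mathbb P\big(|C(T)|=x\ \text{ and }\ e(C(T))\le2\varepsilon dx\big)\le e^{-\kappa_0x}.$$
2. *If $G$ is $(\varepsilon,M)$-sparse and $M\to\infty$, then $\mathbb P(|C(v)|\ge M)\to\gamma(c)$ uniformly in $v$. Moreover, a.a.s. $(\gamma(c)+o(1))n$ vertices lie in components of order at least $M$.*

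*Proof.* On the event in part 1, all boundary edges of $C(T)$ are queried, and there are at least $(1-4\varepsilon)dx$ of them. Fewer than $x$ answers are positive. Since $(1-4\varepsilon)c=(c+1)/2>1$, Chernoff's bound applied to the first $\lceil(1-4\varepsilon)dx\rceil$ answers proves the claim.

For part 2, fix $s$. Until $s$ vertices have been found, every vertex has between $d-s$ and $d$ undiscovered neighbors. Hence $\mathbb P(|C(v)|\ge s)$ tends, uniformly in $v$, to the probability $\gamma_s$ that a Poisson$(c)$ branching process has at least $s$ individuals. By (4.1) with $L=2s$, a.a.s. $(\gamma_s+o(1))n$ vertices lie in components of order at least $s$.

Part 1 gives $\mathbb P(s\le|C(v)|<M)\le\sum_{x\ge s}e^{-\kappa_0x}$. Now apply Markov's inequality and let $s\to\infty$, so that $\gamma_s\to\gamma(c)$. ∎

### 4.3. Departures from the Ajtai–Komlós–Szemerédi framework

The method of [1] first produces many components of order at least $M$, and then merges them by sprinkling a few more edges. It uses a union bound over up to $2^{n/M}$ ways of splitting these components. Balanced cuts must therefore have many more than $n/M$ edges.

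This is adequate when a good expansion bound is known. For the associahedron, for instance, the giant can be obtained by combining [10, 12] with Lemma 3.2. In our setting, however, a balanced cut may have only $(\log n)^{1+\varepsilon}$ edges. We must count cuts according to their size. We must also show that no cut runs mostly through regions that the first round has missed.

### 4.4. Proof strategy

We first show that the large components of the first round occupy a positive proportion of any prescribed set $U$, except with probability exponentially small in $|U|$. Next we count the relevant cuts with $m$ edges. There are $e^{O(m)}$ of them, and it follows that at least half of the edges of each lie close to large components.

We then assign every vertex to a nearest large component, forming cells. Far fewer cuts respect these cells, and sprinkling crosses all of them. A final step attaches any new large components to the giant.

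## 5. The subcritical regime: proof of Theorem 1.2

The following lemma supplies the logarithmic lower bounds in both regimes.

**Lemma 5.1.** *Fix $c>0$, and suppose that $G$ is $(1/16,\log n)$-sparse. There is $a=a(c)\in(0,1)$ such that a.a.s. $G_{c/d}$ has a component of order exactly $t=\lfloor a\log n\rfloor$.*

*Proof.* Explore from a vertex $v$, stopping if $t$ vertices are found. Since $\varepsilon(2)=1/16$, Lemma 4.1 shows that at edge probability $2/d$ this happens with probability at least $\gamma(2)/2$.

Every successful history has $t-1$ positive answers. So at edge probability $c/d$ the success probability is at least $\frac12\gamma(2)\min\{1,c/2\}^t$. This follows by comparing histories when $c<2$, and by monotonicity when $c\ge2$.

Given success, the at most $dt$ unqueried boundary edges are all absent with probability at least $e^{-2ct}$. Thus $\mathbb P(|C(v)|=t)\ge n^{-1/4}$ if $a$ is small enough. The number of components of order $t$ has mean at least $n^{3/4}/t$, and has variance $O(n)$ by (4.1). Chebyshev's inequality completes the proof. ∎

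*Proof of Theorem 1.2.* Condition (1.1) says that $\beta\log(d\log n)\le\delta d$. By Lemma 3.2, $G$ is $(1/16,\log n)$-sparse, so Lemma 5.1 gives the lower bound.

The upper bound is standard. For $c<1$,
$$\mathbb P(|C(v)|>x)\le\mathbb P\big(\mathrm{Bin}(dx,c/d)\ge x\big)\le e^{-\Omega(x)},$$
and we take a union bound over $v$. ∎

## 6. The supercritical regime: proof of Theorems 1.3 and 1.4

We deduce both theorems from a statement about regular graphs.

**Theorem 6.1.** *Fix $c>1$ and let $\varepsilon=\varepsilon(c)$. Let $1\le r\le d$ be an integer, and put*
$$D=d^{10r},\qquad K=\lceil D^2\log n\rceil.$$
*Suppose that $\log\log n\le d$, that $D^2\le M\le K\le n/d$, and that:*

- **(A)** *$G$ is $(\varepsilon,M)$-sparse;*
- **(B)** *$|B_r(S)|\ge d^2|S|$ whenever $|S|\le\lceil\log n\rceil$;*
- **(C)** *$|\partial S|\ge\min\{|S|,n-|S|,K\}$ for every $S\subseteq V$.*

*Then a.a.s. $G_{c/d}$ has a component of order $(\gamma(c)+o(1))n$, and all other components have order $o(n)$. If $M=K$, all other components have order $O(\log n)$.*

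We assume these hypotheses until Section 6.6. Write $G_{c/d}=G_1\cup G_2$, where $G_1$ and $G_2$ are independent, $G_2$ has edge probability $d^{-2}$, and $G_1$ has edge probability $(c-o(1))/d$.

A component of $G_1$ is *large* if it has at least $M$ vertices. Let $W$ be the union of the large components, and put $\gamma=\gamma(c)$ and $\eta=\gamma/8$.

### 6.1. Large components are well spread

An estimate of the following kind appears in [11] for sets of size $\Theta(d\log n)$. We need it for sets far beyond the range of (A), and we obtain it by thinning the components at random.

**Lemma 6.2.** *There is $\kappa=\kappa(c)>0$ such that, for every nonempty $U\subseteq V$,*
$$\mathbb P\big(|U\cap W|\le\eta|U|\big)\le\kappa^{-1}e^{-\kappa|U|}.$$

*Proof.* Let $k=\lceil1/\varepsilon\rceil$, and fix an integer $s$ so large that $(2eks/\eta)^{1/s}\le e^{\kappa_0/2}$. Let $Y$ count the vertices of $U$ that lie in components of $G_1$ of order at least $s$.

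We have $\mathbb EY\ge\frac34\gamma|U|$ and $Y\le|U|$, so $\mathbb P(Y\ge\gamma|U|/2)\ge\gamma/4$. Applying (4.2) with $L=2s$ and $f=s|U|$ gives
$$\mathbb P(Y\le2\eta|U|)\le\frac4\gamma\exp\Big(-\frac{\gamma^2|U|}{256s^3}\Big).$$

It remains to bound the probability that $Y>2\eta|U|$ and $|U\cap W|\le\eta|U|$. On this event, the components that meet $U$ and have order in $[s,M)$ cover $w\ge\eta|U|$ vertices.

Color these components independently and uniformly with $k$ colors. Call an edge of $G$ *mixed* if it joins two different components of the same color. Some coloring has at most $dw/(2k)$ mixed edges. In that coloring, the color classes with at least $w/(2k)$ vertices cover at least $w/2$ vertices in total. One of these classes, $X$, therefore contains at most $d|X|/k$ mixed edges.

Put $x=|X|$. Applying (A) to each component in $X$, we find that
$$e(X)\le2\varepsilon dx,\qquad x\ge\eta|U|/(2k).$$
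Moreover $X=C(T)$ for some $T\subseteq U$ with $|T|\le x/s$. Since $|U|\le2kx/\eta$, there are at most $(2eks/\eta)^{x/s}\le e^{\kappa_0x/2}$ choices for $T$. By Lemma 4.1, the probability in question is at most
$$\sum_{x\ge\eta|U|/(2k)}e^{-\kappa_0x/2}.$$
Adding the two estimates proves the lemma. ∎

### 6.2. A counting lemma

We count cuts by random contraction, following Karger [17]. Modifications of his algorithm have recently been used to count minimal cutsets under isoperimetric hypotheses; see Hartarsky, Severo and Teixeira [16] and the references there. The next lemma is a version of that argument for partitions with several parts.

Let $\phi(y)=(1+\log y)/y$. This function decreases on $[1,\infty)$, and $\sum_{i\ge0}\phi(2^iy)\le4\phi(y)$ there.

**Lemma 6.3 (Counting lemma).** *Let $b,K\ge1$, and partition the vertices of a connected $n$-vertex graph into cells. Suppose that every union $X$ of $j$ cells with $|X|\le n-K$ satisfies $|\partial X|\ge\min\{bj,K\}$. Fix $t\ge2$ cells, called roots.*

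*Consider the partitions into $t$ connected parts in which each part is a union of cells, contains one root, and has at most $n-K$ vertices. At most $e^{\theta m}$ of them have exactly $m$ crossing edges, where*
$$\theta=8\phi(b)+6\phi(K)\log n.$$

*Proof.* Start with each cell as a group. While some group has no root, select such a group $X$ with the fewest cells, breaking ties by a fixed rule. Choose an edge of $\partial X$ uniformly at random, and merge $X$ with the group at its other end. The process ends with $t$ groups.

Fix one of the partitions being counted, and let $Z$ be its set of crossing edges. The process outputs this partition if it never chooses an edge of $Z$.

Suppose that it has not yet done so. Then the selected group $X$ is a proper subset of a connected part, so $z=|Z\cap\partial X|$ is at most $y-1$, where $y=|\partial X|$. For $y\ge2$, convexity in $z$ gives
$$-\log(1-z/y)\le\frac{z\log y}{y-1}\le z\phi(y).$$
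The next choice therefore avoids $Z$ with probability at least $e^{-z\phi(y)}$. This also holds when $y=1$, since then $z=0$.

A selected group either joins a rooted group or at least doubles its number of cells. Hence the $i$th selected group containing a given vertex $v$ has at least $2^{i-1}$ cells, and there are at most $1+\log_2n\le3\log n$ such groups. Along any run that avoids $Z$,
$$\sum_{\text{selected }X\ni v}\phi(|\partial X|)\le4\phi(b)+3\phi(K)\log n=\theta/2.$$
Summing over both ends of every edge of $Z$ gives $\sum z\phi(y)\le\theta m$ along every such run. So the fixed partition is output with probability at least $e^{-\theta m}$. Different outputs are disjoint events, and the lemma follows. ∎

Call a partition of $V$ into $t\ge2$ connected parts, with $m$ crossing edges, *admissible* if no part has more than $n-K$ vertices and one of the following holds:

- $t=2$;
- $t\le n/M$ and $m\ge n/(2d)$.

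In the first case $m\ge K$ by (C). In the second, $m\ge K/2$.

**Corollary 6.4.** *There are at most $e^{9m}$ admissible partitions with $m$ crossing edges. Given a partition of $V$ into cells of order at least $M$, at most $e^{m/(2D)}$ of them have parts that are unions of cells.*

*Proof.* In the first case of the definition, the roots can be chosen in at most $n^2\le e^{2m/D^2}$ ways. In the second, the number of choices is at most
$$(eM)^{n/M}=e^{n\phi(M)}\le e^{2dm\phi(M)}.$$
Our hypotheses give $d\phi(M)=o(1/D)$ and
$$\phi(K)\log n\le\frac{1+2\log D+d}{D^2}=o(1/D).$$
By (C), Lemma 6.3 applies to singletons with $b=1$, and to the given cells with $b=M$. The two counts are thus at most $e^{(8+o(1))m}$ and $e^{o(m/D)}$. ∎

### 6.3. Cuts pass near large components

Call a vertex *remote* if it lies outside $B_r(W)$. Call an edge *good* if neither of its ends is remote.

**Lemma 6.5.** *A.a.s., in every admissible partition at least half of the crossing edges are good.*

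*Proof.* Let $\ell=\lceil\log n\rceil$. If all vertices of a set $R$ are remote, then $B_r(R)\cap W=\emptyset$. By (2.1), (B) and Lemma 6.2, the probability that some $2r$-linked set of size $\ell$ is entirely remote is at most
$$n(ed^{2r+1})^\ell\,\kappa^{-1}e^{-\kappa d^2\ell}=o(1).$$

Call a set *scattered* if each of its maximal $2r$-linked subsets has fewer than $\ell$ vertices. We have shown that a.a.s. every set of remote vertices is scattered. The $r$-neighborhoods of distinct maximal $2r$-linked subsets are disjoint. So (B) gives $|B_r(R)|\ge d^2|R|$ for every scattered set $R$, whatever its size.

Suppose that more than half of the $m$ crossing edges of an admissible partition are not good. Their remote ends form a scattered set $R$ with $|R|\ge m/(2d)$. Given the partition, there are at most $4^m$ choices for $R$. By Corollary 6.4 and Lemma 6.2, the probability that such a partition and such a set exist is at most
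$$\sum_{m\ge1}e^{9m}\,4^m\,\kappa^{-1}e^{-\kappa dm/2}=o(1).\qquad∎$$

### 6.4. Sprinkling edges

Condition on an outcome of $G_1$ for which $|W|=(\gamma+o(1))n$ and the conclusion of Lemma 6.5 holds. By Lemmas 4.1 and 6.5, this happens a.a.s.

Give each vertex outside $W$ a *parent*, namely a neighbor in $G$ that is one step closer to $W$. The *cell* of a large component consists of that component and all its descendants. The cells partition $V$, are connected, and have at least $M$ vertices each.

For a good edge $uv$ between different cells, let $\pi_{uv}$ be the path formed by $uv$ and the two paths of parent edges from $u$ and $v$ to $W$. It joins the two corresponding large components and has at most $2r+1$ edges.

Merge two cells whenever such a path between them is contained in $G_2$, and call the resulting sets *classes*. Each class is connected in $G$, and its large components all lie in one component of $G_{c/d}$.

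**Lemma 6.6 (Sprinkling lemma).** *A.a.s. exactly one class has at least $K$ vertices, and it contains all but at most $n/d$ vertices of $G$.*

*Proof.* Fix an admissible partition into unions of cells, with $m$ crossing edges. At least $m/2$ of these edges are good and give paths $\pi_{uv}$.

Any edge lies on at most $d^{r+1}$ of these paths. Indeed, a crossing edge lies only on its own path, and a parent edge has at most $d^r$ non-remote vertices below it. We can therefore choose greedily at least $m/(2(2r+1)d^{r+1})$ edge-disjoint paths. Each lies in $G_2$ with probability at least $d^{-4r-2}$. The probability that none does is at most
$$\exp\big(-m\,d^{-5r-5}\big)\le e^{-m/D}.$$
By Corollary 6.4, the probability that some admissible partition consists of unions of classes is at most
$$\sum_{m\ge K/2}e^{-m/(2D)}=o(1).$$
Assume that there is no such partition.

If two classes had at least $K$ vertices each, we could group the classes into two connected parts separating them. That partition would be admissible. So at most one class has $K$ or more vertices.

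Now suppose that the classes with fewer than $K$ vertices cover at least $n/d$ vertices. By (C), each of them has at least as many boundary edges as vertices. The partition into all classes then has at least $n/(2d)$ crossing edges and at most $n/M$ parts. Since $K\le n/d$, none of its parts has more than $n-K$ vertices. It is thus admissible, a contradiction. ∎

It follows that one component of $G_{c/d}$ contains all but at most $n/d$ vertices of $W$. By Lemma 4.1, only $(\gamma+o(1))n$ vertices lie in components of $G_{c/d}$ of order at least $M$. Since $M=o(n)$, this proves the first assertion of Theorem 6.1.

### 6.5. The remaining components

Suppose now that $M=K$. Every class then has at least $K$ vertices, so a.a.s. all of $W$ lies in the giant component. The next lemma, which concerns $G_1$ alone, uses a greedy approximation in the style of Sapozhenko [20].

**Lemma 6.7.** *A.a.s. every connected set $X$ with $|X|\ge K$ satisfies $|N(X)\cap W|\ge\eta K/2$.*

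*Proof.* Start with $Y=\emptyset$. While some vertex of $X$ has at least $d/2$ neighbors outside $N(Y)$, add it to $Y$. At the end, $|N(Y)|\ge d|Y|/2$.

Every vertex of $X$ now has more than $d/2$ neighbors in $N(Y)$, so $|N(Y)|\ge|X|/2$. Also every vertex of $X$ is within distance $2$ of $Y$, so $Y$ is $5$-linked.

By (2.1) and Lemma 6.2, the probability that some $5$-linked set $Y$ with $|N(Y)|\ge\frac12\max\{d|Y|,K\}$ has $|N(Y)\cap W|\le\eta|N(Y)|$ is at most
$$\sum_{y\ge1}n(ed^6)^y\,\kappa^{-1}e^{-\kappa(dy+K)/4}=o(1).$$
Since $N(Y)\subseteq N(X)$, the lemma follows. ∎

*End of the proof of Theorem 6.1.* Reveal $G_1$, and then the edges of $G_2$ inside $V\setminus W$. By Lemma 6.7, each component of $G_{c/d}[V\setminus W]$ with at least $K$ vertices sends at least $\eta K/2$ edges of $G$ to $W$. The probability that none of these is in $G_2$ is at most $\exp(-\eta K/(2d^2))=o(1/n)$.

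Hence a.a.s. every component other than the giant has fewer than $K$ vertices. By (A) and part 1 of Lemma 4.1, a.a.s. no component has order between $2\kappa_0^{-1}\log n$ and $K$. ∎

### 6.6. Returning to polytopes

*Proof of Theorem 1.3.* Take $\delta=\varepsilon/2000$, where $\varepsilon=\varepsilon(c)<1/8$. Put $\lambda=\log(d\log n)$, so that (1.1) reads $\beta\lambda\le\delta d$. In particular $\log\log n\le d$. Choose
$$r=\big\lceil6\min\{\log d,\ \lambda/\log d\}\big\rceil,\qquad M=K.$$
Since $\lambda\ge\log d$, we have $r\le7\min\{\log d,\lambda/\log d\}$. Hence $\log K\le141\lambda$, and so
$$\beta\log K\le\varepsilon d,\qquad\log(2dK)\le143\lambda\le d/(12\beta).$$
The first inequality and Lemma 3.2 give (A). The second gives (C) by Theorem 1.6, and gives $K\le n/d$ by (3.1). It remains to check (B). Let $1\le|S|\le\lceil\log n\rceil$.

**Case 1: $\lambda\ge(\log d)^2$.** By (A), every set $X$ with $|X|\le K$ has at least $d|X|/2$ boundary edges, so $|B_1(X)|\ge\frac32|X|$. Since $r\ge6\log d$,
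$$|B_r(S)|\ge\min\{K,(3/2)^r|S|\}\ge d^2|S|.$$

**Case 2: $\lambda<(\log d)^2$.** Here $r\ge6\lambda/\log d$, and
$$rh\le7\beta\lambda\,\frac{\log h}{\log d}\le8\delta d\le d/2.$$
Lemma 3.3 gives $|B_r(S)|\ge(d/2r)^r\ge d^{r/2}\ge e^{3\lambda}\ge d^2|S|$.

Theorem 6.1 now gives the order of the giant and the upper bound on the second largest component. The lower bound follows from Lemma 5.1, which applies because $\delta<1/16$. ∎

*Proof of Theorem 1.4.* Choose
$$r=\big\lceil2\log d/\log(1+\alpha/2)\big\rceil,\qquad M=D^2=e^{O((\log d)^2)}.$$
Then $\log\log n\le d$, and $K\le2^{(1-\alpha/2)d}\le2^d/d\le n/d$ by (3.1). Lemma 3.2 gives (A), since $\log M=o(d)$. Part 2 of Theorem 1.6 gives (C).

By (3.2), every set $X$ with $|X|\le K$ has at least $\alpha d|X|/2$ boundary edges. Thus $|B_1(X)|\ge(1+\alpha/2)|X|$, and (B) follows as in Case 1 above. Theorem 6.1 completes the proof. ∎

## 7. The connectivity threshold: proof of Theorem 1.7

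Since $h=o(d)$, we have $\beta=o(d/\log d)$, and so $\log n/\log d\to\infty$ by (3.1). Write $1-p=e^{-\rho}$, so that $d\rho=\log n+O(1)$.

In this section put $K=d^3$. Lemma 3.2 gives $|\partial S|\ge\frac34d|S|$ for $|S|\le K$. Theorem 1.6 gives $|\partial S|\ge K$ for $K\le|S|\le n-K$.

If $G_p$ has two components of order at least $2$, then $V$ can be split into two connected parts of order at least $2$ with no crossing edge in $G_p$. By (2.1), the expected number of such splits with a part of order at most $K$ is at most
$$\sum_{s=2}^Kn(ed^2)^se^{-3\rho ds/4}\le\sum_{s\ge2}n^{1-2s/3}=o(1).$$

For the other splits, apply Lemma 6.3 to singletons with $b=d/2$. Here $\theta=o(\log n/d)=o(\rho)$. Each such split has $m\ge K$ crossing edges, so the number of choices of roots is at most $n^2=e^{o(\rho m)}$. The expected number of these splits is therefore at most $\sum_{m\ge K}e^{-\rho m/2}=o(1)$.

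Thus a.a.s. $G_p$ is connected if and only if it has no isolated vertex. Consider the $j$th factorial moment of the number of isolated vertices. Tuples of pairwise non-adjacent vertices contribute $\mu^j+o(1)$. The remaining tuples contribute
$$O\big(n^{j-1}d\,e^{-\rho(jd-j^2)}\big)=O\big(d\,n^{-1+j^2/d}\big)=o(1).$$
The number of isolated vertices is therefore asymptotically Poisson with mean $\mu$. ∎

## 8. Concluding remarks

Convexity entered only through two facts: every face of $\Delta$ of size $d-1$ lies in exactly two faces of size $d$, and $G$ is connected. Theorems 1.2–1.4, 1.6 and 1.7 therefore hold for the facet-ridge graphs of all simplicial pseudomanifolds without boundary, with $h$ the largest size of a minimal non-face.

Condition (1.1) is optimal, up to $\delta$, as a condition on $d$, $n$ and $h$. It does not characterize the individual polytopes that exhibit the phenomenon, since the simplex fails it. It would be interesting to find the exact form of Theorem 1.6 for $h\ge3$, where products of simplices and a polygon are natural candidates for the extremal examples.

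For flag polytopes, we bound the second largest component by $O(\log n)$ only under (1.1). We do not know whether this bound holds throughout the range of Theorem 1.4.

Finally, we have kept $c\ne1$ fixed. One could ask for the location and width of the critical window, beginning with the associahedron.
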